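\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{claim}{Claim}

\title{Vertex splitting and linear arboricity of degenerate multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wdowinski showed that the bound of the Linear Arboricity Conjecture holds for $k$-degenerate loopless multigraphs of maximum degree $\Delta \ge 4k-2$. We prove that every $k$-degenerate loopless multigraph has linear arboricity at most $\max\{\lceil \Delta/2 \rceil, \lfloor 5k/4 \rfloor\}+1$, and that the constant $5/4$ is best possible. For even $\Delta$, this lowers the threshold $4k-2$ to $\lfloor 5k/2 \rfloor - 1$, which is optimal up to an additive constant. We also show that the linear arboricity is exactly $\lceil \Delta/2 \rceil$ when $\Delta \ge 3k$. For simple graphs, we obtain this exact value when $\Delta \ge 2k+1$, and the Linear Arboricity Conjecture when $\Delta \ge 2k-2$. The previous thresholds, due to Chen, Hao, and Yu, were $2k^2-k$ and $3k-1$.
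\end{abstract}

\section{Introduction}
Our multigraphs are finite and loopless; loops will occur only in some auxiliary digraphs. We write $\Delta = \Delta(G)$ for the maximum degree of $G$, $\mu(G)$ for its maximum edge-multiplicity, and $e(S)$ for the number of edges with both ends in a vertex set $S$.

\subsection{Linear arboricity and degeneracy}

A \textit{linear forest} is a disjoint union of paths, and the \textit{linear arboricity} $la(G)$ is the least number of linear forests that partition the edges of $G$. A vertex of maximum degree shows that $la(G) \ge \lceil \Delta/2 \rceil$. Akiyama, Exoo, and Harary \cite{AkExHa} proposed that for simple graphs this is almost the truth.

\begin{conj}[Linear Arboricity Conjecture] \label{LAC}
If $G$ is a simple graph, then $la(G) \le \lceil (\Delta+1)/2 \rceil$.
\end{conj}

The conjecture is known for $\Delta \le 6$ \cite{AkExHa, AkExHa2, EnPe}. Alon \cite{Al} proved it asymptotically, better error terms appear in \cite{LaPo, Ch}, and a very recent preprint \cite{Large} announces a proof for all sufficiently large $\Delta$. Two questions lie beyond the conjecture. For even $\Delta$, it does not say when the lower bound $\Delta/2$ is attained. It also says nothing about multigraphs, whose linear arboricity can be as large as $\Delta$.

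Both questions have been studied for sparse graphs. For an integer $k \ge 1$, a multigraph is \textit{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ edges to earlier vertices. Wdowinski \cite{Wd} used orientation-based edge-colorings to prove that every $k$-degenerate multigraph satisfies
\begin{align} \label{old}
    la(G) \le \max \left\{ \lceil \Delta/2 \rceil + 1,\, 2k \right\},
\end{align}
and that it satisfies the bound of Conjecture \ref{LAC} when $\Delta \ge 4k-2$. (His results hold even when $k$ is the pseudoarboricity.) For $k$-degenerate simple graphs, Chen, Hao, and Yu proved Conjecture \ref{LAC} when $\Delta \ge 3k-1$ \cite{ChHaYu2}, and proved that $la(G) = \lceil \Delta/2 \rceil$ when $\Delta \ge 2k^2-k$ \cite{ChHaYu}. They asked whether the latter threshold can be made linear in $k$, and specifically whether $2k$ suffices. Basavaraju, Bishnu, Francis, and Pattanayak \cite{BaBiFrPa} proved Conjecture \ref{LAC} for $3$-degenerate graphs, and obtained the value $\lceil \Delta/2 \rceil$ for these graphs when $\Delta \ge 9$.

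Our main result finds the optimal coefficient of $k$ in (\ref{old}).

\begin{restatable}{thm}{mainthm} \label{main}
Every $k$-degenerate multigraph $G$ satisfies
\begin{align*}
    la(G) \le \max \left\{ \left\lceil \frac{\Delta(G)}{2} \right\rceil, \left\lfloor \frac{5k}{4} \right\rfloor \right\} + 1.
\end{align*}
\end{restatable}

For every $k \ge 12$, the statement becomes false if $\lfloor 5k/4 \rfloor$ is lowered by $3$. The theorem gives the bound of Conjecture \ref{LAC} for all even $\Delta \ge \lfloor 5k/2 \rfloor - 1$, whereas that bound fails for some $k$-degenerate multigraph whenever $2k \le \Delta \le \lfloor 5k/2 \rfloor - 5$ (Proposition \ref{lower}).

\subsection{Branching colorings}

Our second result removes the additive $1$, and it applies to general degree constraints. Given $f : V(G) \rightarrow \mathbb{N} \setminus \{0,1\}$, a \textit{degree-$f$ forest} is a forest in which each vertex $v$ has degree at most $f(v)$. The \textit{degree-$f$ arboricity} $a_f(G)$ is the least number of degree-$f$ forests that partition the edges of $G$. It is at least $\Delta_f(G) = \max_v \lceil d(v)/f(v) \rceil$, and it equals $la(G)$ when $f = 2$.

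\begin{restatable}{thm}{exactthm} \label{exact}
Let $G$ be a $k$-degenerate multigraph, let $f : V(G) \rightarrow \mathbb{N} \setminus \{0,1\}$, and let $t$ be the minimum value of $f$.
\begin{enumerate}[label={(\roman*)}]
    \item We have $a_f(G) \le \max \left\{ \Delta_f(G),\, k + \min \{ \mu(G), \lceil k/t \rceil \} \right\}$.
    \item If $G$ is simple, then $a_f(G) \le \max \left\{ \max_v \lceil (d(v)+1)/f(v) \rceil,\, k \right\}$.
\end{enumerate}
\end{restatable}

Thus $la(G) = \lceil \Delta/2 \rceil$ for multigraphs with $\Delta \ge 3k$ and for simple graphs with $\Delta \ge 2k+1$. This gives the linear threshold sought by Chen, Hao, and Yu, and leaves only the value $\Delta = 2k$ of their question open. It also follows that Conjecture \ref{LAC} holds when $\Delta \ge 2k-2$.

Both theorems rest on the following notion. A \textit{branching $f$-coloring} of a digraph is a coloring of its arcs in which arcs with the same head have different colors, and each color appears at most $f(v)$ times at each vertex $v$.

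\begin{obs} \label{forest}
In a branching $f$-coloring of an acyclic digraph, every color class is a degree-$f$ forest.
\end{obs}

Indeed, the last vertex of a cycle, in a topological order, is the head of two arcs of that cycle. These colorings relax the $(1,f-1)$-orientations used in \cite{Wd}: if no arc of some color enters $v$, then $f(v)$ arcs of that color may leave $v$. This allows us to keep the orientation acyclic. As with ordinary $f$-colorings \cite{HaKa, ZhNi}, we pass to proper edge-colorings by splitting vertices. The resulting multigraph is not bipartite, so the role of K\"onig's theorem in \cite{Wd} is taken over by the Goldberg-Seymour theorem and by Vizing's fans.

We prove Theorem \ref{main} in Section \ref{proof-main}. Section \ref{proof-exact} gives an elementary and independent proof of Theorem \ref{exact}. Section \ref{applications} contains the lower bound and the corollaries, as well as a by-product on the $f$-chromatic index. In Section \ref{remaining} we describe the cases that we have not settled.

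\section{Proof of Theorem \ref{main}} \label{proof-main}

We will encode a branching coloring by a cut condition (Lemma \ref{splitting}), show that the sets violating this condition are small and pairwise disjoint (Lemmas \ref{shape} and \ref{properties}), and repair each of them locally (Lemma \ref{repaired}). The one outside result needed is the Goldberg-Seymour theorem, proved by Chen, Jing, and Zang \cite{ChJiZa}; see also \cite{ChHaYuZa}.

\begin{thm}[Chen, Jing, Zang] \label{GS}
Let $H$ be a multigraph and $q$ an integer. If $\Delta(H) \le q-1$ and $e(X) \le q(|X|-1)/2$ for every vertex set $X$ of odd size, then $H$ has a proper $q$-edge-coloring.
\end{thm}

\subsection{Splitting off}

Write $\partial(X)$ for the number of edges with exactly one end in $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We use the standard identities
\begin{align}
    \partial(X) + \partial(Y) &= \partial(X \cap Y) + \partial(X \cup Y) + 2e(X \setminus Y, Y \setminus X), \label{sub} \\
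    \partial(X) + \partial(Y) &= \partial(X \setminus Y) + \partial(Y \setminus X) + 2e(X \cap Y, \overline{X \cup Y}). \label{posi}
\end{align}

Fix an integer $q \ge 2$. A \textit{frame} is a multigraph with a distinguished \textit{root} $r$, whose other vertices, the \textit{nodes}, carry positive integer weights $b(x)$. We require that each node $x$ has at least $b(x)$ edges to $r$, and that its degree satisfies $\partial(x) \equiv qb(x) \pmod 2$. Weights other than $1$ will be needed only in Section \ref{on-f}.

A set $X$ of nodes is \textit{odd} if its total weight is odd, in which case $\partial(X) \equiv q \pmod 2$. If $X$ and $Y$ are odd, then either $X \cap Y$ and $X \cup Y$ are both odd, or $X \setminus Y$ and $Y \setminus X$ are both odd. An odd set $X$ is \textit{tight} if $\partial(X) = q$ and \textit{bad} if $\partial(X) < q$. A frame is \textit{feasible} if it has no bad set.

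\begin{obs} \label{colorable}
If $H$ is a feasible frame in which every node has weight $1$ and degree $q$, then $H - r$ has a proper $q$-edge-coloring. In any such coloring, every tight set $X$ spans exactly $(|X|-1)/2$ edges of each color.
\end{obs}

This follows from Theorem \ref{GS}, because $\Delta(H-r) \le q-1$ and $2e(X) = q|X| - \partial(X)$.

Let $x$ and $x'$ be adjacent nodes. To \textit{split off} an edge $x'x$ \textit{at $x$} is to choose an edge $xy$ with $y \ne x'$ (possibly $y = r$), delete $x'x$, and move the end $x$ of $xy$ to $x'$. This lowers $\partial(X)$ by $2$ if $X \cap \{x,x',y\}$ is $\{x\}$ or $\{x',y\}$, and otherwise leaves $\partial(X)$ unchanged. The next lemma is proved by the uncrossing method familiar from the splitting-off theorems of Lov\'asz and Mader (see \cite{Ma}).

\begin{lem} \label{splitting}
Let $x, x'$ be nodes of a feasible frame with $b(x') = 1$, $\partial(x') = q$, and $\partial(x) = qb(x) + 2\ell$. Then any $\ell$ edges joining $x'$ and $x$ can be split off at $x$, one after another, so that we have a feasible frame after every step.
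\end{lem}

\begin{proof}
By induction, it is enough to perform one step when $\ell \ge 1$. Reserve $b(x)$ edges from $x$ to $r$. By parity, we only need an unreserved edge $xy$ with $y \neq x'$ such that no tight set meets $\{x,x',y\}$ in $\{x\}$ or $\{x',y\}$.

Suppose that two tight sets $X, Y$ intersect. Since every node is adjacent to $r$, identity (\ref{posi}) gives $\partial(X \setminus Y) + \partial(Y \setminus X) < 2q$, so these two differences are not odd. Hence $X \cap Y$ and $X \cup Y$ are odd. By (\ref{sub}) they are tight, and no edge joins $X \setminus Y$ to $Y \setminus X$.

Let $P$ be the union of all tight sets that contain $x'$ but not $x$. As $\{x'\}$ is such a set, $P$ is tight. Suppose first that no tight set contains $x$ but not $x'$. There are at least $(q-1)b(x) + 2 > q = \partial(P)$ unreserved edges at $x$, so one of them ends outside $P$, and it has the required property.

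Otherwise, let $Q$ be the intersection of all tight sets that contain $x$ but not $x'$. Then $Q$ is tight. The edge $x'x$ joins $P \setminus Q$ to $Q \setminus P$, so $P$ and $Q$ are disjoint. Since $\partial(x) > q = \partial(Q)$, there is an edge $xy$ with $y \in Q$, and it has the required property.
\end{proof}

\subsection{The bad sets}

For the rest of this section, let $G$ be a $k$-degenerate multigraph and let $q$ be the bound in Theorem \ref{main}. Thus
\begin{align} \label{q}
    \Delta(G) \le 2q-2, \qquad 4q \ge 5k+1, \qquad q \ge k+1.
\end{align}
Fix a vertex order witnessing that $G$ is $k$-degenerate, and let $D$ be obtained by directing every edge toward its later end. Then $d_D^-(v) \le k$ for all $v$.

Consider any digraph $D'$ on $V(G)$ with $d^-(v) \le q-1$ and $d(v) = d^-(v) + d^+(v) \le 2q-2$ for all $v$. Loops are allowed, and count once in each of $d^-$ and $d^+$. The frame $H(D')$ has a \textit{minus node} $v^-$ and a \textit{plus node} $v^+$ for each vertex $v$, both of weight $1$, and has the following edges:
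\begin{itemize}
    \item an edge $u^+v^-$ for each arc $uv$, which we identify with that arc;
    \item $\ell(v) = q-1-d^-(v)$ further edges $v^-v^+$ for each $v$, called \textit{links};
    \item one edge $v^-r$ and $2q-1-d(v)$ edges $v^+r$ for each $v$.
\end{itemize}
The minus nodes are pairwise nonadjacent, and
\begin{align} \label{degrees}
    \partial(v^-) = q, \qquad \partial(v^+) = q + 2\ell(v).
\end{align}

Given a set $X$ of nodes, put $A = \{v : v^- \in X\}$, $B = \{v : v^+ \in X\}$, and $T = A \triangle B$. Then $X$ is odd exactly when $|T|$ is odd. Let $\vec{e}(B,A)$ be the number of arcs with tail in $B$ and head in $A$, and put
\begin{align*}
    m(X) = \vec{e}(B,A) + \sum_{v \in B \setminus A} (d^-(v)+1).
\end{align*}
Summing (\ref{degrees}) over $X$ and subtracting twice the number of edges inside $X$, we get
\begin{align} \label{cut}
    \partial(X) = q(|A|+|B|) + 2\sum_{v \in B \setminus A} \ell(v) - 2\vec{e}(B,A) = q(2|B|+|T|) - 2m(X).
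\end{align}

We first determine the bad sets of $H(D)$. For $W \subseteq V(G)$, write $W^- = \{w^- : w \in W\}$.

\begin{lem} \label{shape}
For every bad set $X$ of $H(D)$, there are vertices $u,v$, with $u$ before $v$, and a set $W \subseteq V(G) \setminus \{u,v\}$ such that either
\begin{enumerate}[label={(\Roman*)}]
    \item $X = \{u^+, v^-, v^+\} \cup W^-$ and $|W| = 2$, or
    \item $X = \{u^-, u^+, v^-, v^+\} \cup W^-$ and $|W| = 3$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{cut}) we have $m(X) > q(|B| + (|T|-1)/2)$, so $B \ne \emptyset$. Each $v \in T$ contributes its links and a root edge to $\partial(X)$, which is at least $q-k$ edges. Since $5(q-k) > q$ by (\ref{q}), we have $|T| \in \{1,3\}$.

Let $j = |B \setminus A|$, so that $|A \cup B| = |B|+|T|-j$. Each vertex of $A$ contributes at most $k$ to $m(X)$, and each vertex of $B \setminus A$ at most $k+1$. If $j = 0$, then the first vertex of $B$ contributes nothing. Whether or not $j=0$, it follows that
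\begin{align*}
    m(X) \le k(|B|+|T|-1) + 1.
\end{align*}
If $|T| = 1$, this gives $m(X) \le k|B|+1 \le q|B|$, a contradiction. So $|T| = 3$ and $m(X) > q(|B|+1)$. If $|B| \ge 3$, then $m(X) \le 5k+1+k(|B|-3) \le q(|B|+1)$ by (\ref{q}). If $B = \{u\}$, then $m(X) \le d(u)+1 < 2q$. Hence $B = \{u,v\}$, say with $u$ before $v$, and $m(X) > 3q \ge 3k+3$.

It remains to show that $v \in A$. Suppose not. If $u \notin A$, then $|A| = 1$ and $m(X) \le 3k+2$. If $u \in A$, then $|A| = 3$ and $u$ contributes nothing, so $m(X) \le 3k+1$. Both are contradictions.
\end{proof}

We keep the notation $u,v,W$ for a bad set $X$, and call $u$ its \textit{first vertex}. In both types, $|X| = 2|W|+1$. Define the positive integer $\sigma = \sigma(X) = m(X) - 3q$, so that $\partial(X) = q - 2\sigma$.

\begin{lem} \label{properties}
Every bad set $X$ of $H(D)$ has the following properties.
\begin{enumerate}[label={(\alph*)}]
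    \item $\ell(v) \ge \sigma$.
    \item Some $w \in W$ receives at least $\sigma$ arcs from $u$ and at least $\sigma$ arcs from $v$.
    \item $X$ is disjoint from every other bad set.
\end{enumerate}
\end{lem}

\begin{proof}
For each $w \in W$, call the set of arcs from $\{u,v\}$ to $w$ a \textit{bundle}. In type (I), the set of arcs entering $u$ is also a bundle. So there are three disjoint bundles, and each of their arcs has exactly one end in $\{u,v\}$. Let $n_1, n_2, n_3$ be their sizes, and let $n_0$ be the number of arcs $uv$. Each $n_i$ is at most $k$, and
\begin{align} \label{sum}
    n_0 + n_1 + n_2 + n_3 \ge m(X) - 1 = 3q + \sigma - 1.
\end{align}
In particular $\sigma \le 4k+1-3q$, and $n_i \ge 3(q-k)$ for each $i$.

(a) No bundle contains an arc entering $v$. Therefore
\begin{align*}
    4q-4 \ge d(u)+d(v) \ge n_0+n_1+n_2+n_3+d^-(v) \ge 3q+\sigma-1+d^-(v),
\end{align*}
which gives $\sigma \le q-3-d^-(v) < \ell(v)$.

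(b) Suppose not. Then for each bundle, one of $u,v$ is incident with all but at most $\sigma-1$ of its arcs. The same vertex $z \in \{u,v\}$ serves for two bundles, say the first two. By (\ref{sum}) and (\ref{q}),
\begin{align*}
    d(z) \ge n_0+n_1+n_2-2(\sigma-1) \ge 3q-k-\sigma+1 \ge 6q-5k > 2q,
\end{align*}
a contradiction.

(c) We first show that distinct bad sets $X, X'$ cannot have the same two plus nodes. If they do, then their sets $W, W'$ differ, and by symmetry we may take $w' \in W' \setminus W$. The bundle of $w'$ contributes at least $3(q-k)$ edges to $\partial(X)$. The links and root edges of the three vertices in $T$ contribute at least $3(q-k)$ more. So $\partial(X) \ge 6(q-k) > q$, a contradiction.

Now suppose that distinct bad sets $X, X'$ intersect. By (\ref{sub}) and (\ref{posi}), one of $X \cap X'$, $X \cup X'$, $X \setminus X'$, $X' \setminus X$ is bad, and so has exactly two plus nodes. If it is the intersection or the union, then $X$ and $X'$ have the same plus nodes. If it is a difference, say $X \setminus X'$, then it is a proper subset of $X$ with the same plus nodes as $X$. Each case contradicts the previous paragraph.
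\end{proof}

\subsection{Repairing the bad sets}

For each bad set $X$ of $H(D)$, fix a vertex $w$ as in Lemma \ref{properties}(b). A \textit{lift at $X$} deletes one arc $uw$ and one arc $vw$, and adds an arc $uv$ and a loop at $w$. Later, an arc $uv$ and a loop of the same color will be turned back into a path $u,w,v$.

A lift preserves the degree of every vertex, raises $d^-(v)$ by $1$, and lowers $d^-(w)$ by $1$. In the frame, it therefore replaces a path $u^+, w^-, v^+, v^-$ (two arcs and a link) by an edge $u^+v^-$, and adds two edges $w^-w^+$ (the loop and a link). That path lies inside $X$. Consequently:
\begin{itemize}
    \item[$(*)$] If $Y$ contains $X$ or is disjoint from $X$, then a lift at $X$ raises $\partial(Y)$ by $2$ when $Y$ contains exactly one of $w^-, w^+$, and otherwise does not change $\partial(Y)$. In particular, it raises $\partial(X)$ by $2$.
\end{itemize}

Go through the bad sets of $H(D)$ in the order of their first vertices, and at each set $X$ perform lifts for as long as the current value of $\partial(X)$ is less than $q$. By Lemma \ref{properties}(c) and $(*)$, lifts at other sets neither delete edges inside $X$ nor lower $\partial(X)$. So at most $\sigma(X)$ lifts are needed at $X$, and they can be performed by Lemma \ref{properties}(a) and (b).

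Let $D'$ be the resulting digraph, and call $X$ \textit{lifted} if at least one lift was performed at it. All arcs of $D'$ other than loops still point forward in our order. Since the bad sets are disjoint, for each lifted set $X$ there is no loop at its vertex $v$, and there is no loop at its vertex $u$ if $u^- \in X$.

\begin{lem} \label{repaired}
The frame $H(D')$ is feasible, and every lifted set is tight in it.
\end{lem}

\begin{proof}
Write $\partial$ and $\partial'$ for cut sizes in $H(D)$ and $H(D')$. By $(*)$, a lift at $X$ changes the cut of another bad set $X'$ only if $w^+ \in X'$. In that case $w^- \notin X'$, so $w$ is the first vertex of $X'$ by Lemma \ref{shape}. As $uw$ is an arc, $X'$ is processed after $X$. Thus the cut of a bad set does not change after that set has been processed. It follows that $\partial'(X) \ge q$ for every bad set $X$ of $H(D)$, with equality if $X$ is lifted.

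Next we show that $\partial'(Y) \ge q$ for every odd proper subset $Y$ of a lifted set $X$.
\begin{itemize}
    \item If $Y$ has no plus node, then $\partial'(Y) = q|Y| \geq q$.
    \item Suppose that $Y$ has both plus nodes. Then $X \setminus Y$ consists of at least two minus nodes, which are incident with at least $2q$ edges. At most $\partial'(X) = q$ of these edges leave $X$, and the others end in $Y$.
    \item Suppose that $Y$ has exactly one plus node $z^+$. Apply (\ref{cut}) to $Y$ in $H(D')$. If $|T| \ge 3$, then $m(Y) \le d(z)+1 < 2q$ gives $\partial'(Y) > q$. If $|T| = 1$, then either $Y = \{z^+\}$ and (\ref{degrees}) applies, or $Y = \{z^+, z^-, y^-\}$ for some $y$. In the last case there is no loop at $z$, so $m(Y) \le d_{D'}^-(y) < q$ and again $\partial'(Y) > q$.
\end{itemize}

Finally, suppose that $H(D')$ has a bad set. Say that $Y$ \textit{divides} $X$ if both $X \cap Y$ and $X \setminus Y$ are nonempty, and choose a bad set $Y$ of $H(D')$ that divides as few lifted sets as possible. Suppose that it divides a lifted set $X$. If $X \cap Y$ is odd, then $\partial'(X \cap Y) \ge q = \partial'(X)$, so $X \cup Y$ is bad by (\ref{sub}). Otherwise $X \setminus Y$ is odd, and in the same way $Y \setminus X$ is bad by (\ref{posi}). Since the lifted sets are disjoint, either outcome contradicts the choice of $Y$.

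So $Y$ divides no lifted set, and $(*)$ gives $\partial(Y) \le \partial'(Y) < q$. Then $Y$ is a bad set of $H(D)$, contrary to the first paragraph.
\end{proof}

\mainthm*
\begin{proof}
Start from $H(D')$. By (\ref{degrees}) and Lemmas \ref{splitting} and \ref{repaired}, we can take the vertices $z$ in turn and split off all links $z^-z^+$ at $z^+$, keeping the frame feasible. In the resulting frame $H^*$, every node has degree $q$. The edges of $H^* - r$ are the arcs of $D'$: an arc $zy$ joins one of $z^-, z^+$ to $y^-$, and a loop at $z$ still joins $z^+$ to $z^-$.

By Observation \ref{colorable}, $H^* - r$ has a proper $q$-edge-coloring. On the non-loop arcs of $D'$ this is a branching $2$-coloring, so its color classes are linear forests by Observation \ref{forest}. Moreover, a vertex with a loop of color $c$ is incident with no other arc of color $c$.

\begin{claim}
Let $X$ be a lifted set, with vertices $u,v,w$ as above. If a loop at $w$ has color $c$, then some arc $uv$ has color $c$.
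\end{claim}

To prove the claim, note that splitting off never raises a cut. Since $X$ is tight in $H(D')$ and $H^*$ is feasible, $X$ stays tight at every step. For $z \in W$, moving an arc from $z^+$ to $z^-$ would lower the cut of $X$ if the other end of the arc were in $X$. Hence every arc that lies inside $X$ in $H^*$ has tail $u$ or $v$.

By Observation \ref{colorable}, exactly $(|X|-1)/2 = |W|$ arcs of color $c$ lie inside $X$, and their heads are distinct minus nodes of $X$. The node $w^-$ is not among these heads, because its edge of color $c$ is the loop, which leaves $X$. Nor is $u^-$, because if $u^- \in X$ then no arc from $\{u,v\}$ enters $u$. Only $|W|$ minus nodes of $X$ remain, so $v^-$ is one of the heads. There is no loop at $v$, so the corresponding arc is an arc $uv$. This proves the claim.

Now, for each loop, replace the loop and the arc $uv$ given by the claim with two edges $uw, wv$ of the same color. Different loops use different arcs, since loops at the same vertex have different colors and the lifted sets are disjoint. This undoes all the lifts, and so produces an edge-coloring of $G$ with $q$ colors. Within each color class, we have only subdivided some edges of a linear forest by distinct isolated vertices. So every color class is a linear forest.
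\end{proof}

\section{Proof of Theorem \ref{exact}} \label{proof-exact}

Let $e$ be an edge of a multigraph $H$, let $x$ be an end of $e$, and let $\varphi$ be a proper $q$-edge-coloring of $H-e$. A color is \textit{missing} at a vertex if no edge at that vertex has it. A \textit{fan} at $x$ is a sequence of edges $e = e_1, e_2, \ldots, e_s$ joining $x$ to distinct vertices $y_1, \ldots, y_s$, such that for each $i \ge 2$ the color $\varphi(e_i)$ is missing at some $y_j$ with $j < i$. We need Vizing's fan lemma (see \cite[Theorem 2.1]{St}).

\begin{lem}[Vizing] \label{fan}
In this setting, if $\Delta(H) \le q$ and $H$ has no proper $q$-edge-coloring, then no color is missing at two of the vertices $x, y_1, \ldots, y_s$.
\end{lem}

In part (i) we place the fan at a vertex whose later neighbors all have small degree. This choice goes back to Vizing's theorem that $k$-degenerate simple graphs with $\Delta \ge 2k$ are properly $\Delta$-edge-colorable \cite{Vi}, and it also appears in the pivots of \cite{BaBiFrPa}. Our gain comes from deciding how to split the vertices only after a coloring has been given.

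\exactthm*
\begin{proof}
We may assume that $G$ has an edge. Let $q$ be the claimed bound, and orient $G$ acyclically with all indegrees at most $k$. By Observation \ref{forest}, it suffices to find a branching $f$-coloring with $q$ colors. Suppose there is none, and let $D$ be a subdigraph with as few arcs as possible that has none. In each part we will choose an arc $e$ of $D$ and a branching $f$-coloring $\varphi$ of $D-e$ with $q$ colors. A color is \textit{saturated} at $v$ if it appears $f(v)$ times at $v$.

A \textit{splitting} of $D$ replaces each vertex $v$ by $f(v)$ copies and distributes the arcs at $v$ among them, with all entering arcs placed at the first copy $v^1$. No splitting has a proper $q$-edge-coloring, since this would give a branching $f$-coloring of $D$. On the other hand, there are splittings in which $\varphi$ is proper: independently for each vertex and each color, place the arcs of that color at distinct copies. Write $v^*$ for the last copy of $v$. As $v^* \ne v^1$, for each color we are free to place any one prescribed arc of that color leaving $v$ at $v^*$. If the color is unsaturated at $v$, we are free instead to make it missing at $v^*$.

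\medskip
(i) Let $u$ be the last vertex, in a topological order, that is the tail of an arc of $D$. All out-neighbors of $u$ are sinks. Let $e = uy_1$ be an arc, and put $g = q-k \ge 1$ and $p = f(u)$. For an out-neighbor $y$ of $u$, let $M(y)$ be the set of colors missing at $y$. Then $|M(y)| \ge g$ and $|M(y_1)| \ge g+1$. Since $e$ is uncolored, some color is unsaturated at $u$. Each saturated color appears on at least $p-1$ arcs leaving $u$, and these arcs have distinct heads.

Call a sequence of arcs $e = e_1, \ldots, e_s$, with $e_i = uy_i$, an \textit{out-fan} if the heads $y_i$ are distinct, the colors $\varphi(e_2), \ldots, \varphi(e_s)$ are distinct, and $\varphi(e_i) \in M(y_1) \cup \dots \cup M(y_{i-1})$ for each $i \ge 2$.

\begin{claim}
For every out-fan, the sets $M(y_1), \ldots, M(y_s)$ are pairwise disjoint and consist of colors saturated at $u$.
\end{claim}

We use induction on $s$. The colors $\varphi(e_2), \ldots, \varphi(e_s)$, if there are any, are saturated by the induction hypothesis. So there is a splitting in which $\varphi$ is proper, the arcs $e_1, \ldots, e_s$ are all at $u^*$, and all colors unsaturated at $u$ are missing at $u^*$. Both ends of $e$ miss a color, so this splitting has maximum degree at most $q$. The claim now follows from Lemma \ref{fan}.

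Take an out-fan of maximum length $s$. Put $Y = \{y_1, \ldots, y_s\}$ and $M = \bigcup_i M(y_i)$, so that
\begin{align} \label{count}
    sg+1 \le |M| \le q-1.
\end{align}
Call a color of $M$ \textit{spare} if it is not the color of any $e_i$. By maximality, every arc that leaves $u$ and has a spare color ends in $Y$. Hence every color of $M$ appears on an arc from $u$ to $Y$, and so $sg+1 \le s\mu(G)$. Thus $g < \mu(G)$, and the definition of $q$ gives $g \ge k/t \ge k/p$. By (\ref{count}) we have $(s-1)g \le k-2$, so $s \le p$.

We now build a particular out-fan of length $p$, with $\varphi(e_{i+1}) \in M(y_i)$ for all $i<p$. Given $e_1, \ldots, e_j$ with $j < p$, choose any color in $M(y_j)$. By the claim it has not been used before, and it appears on arcs from $u$ to at least $p-1 > j-1$ vertices other than $y_j$. One of these vertices is new, and it gives $e_{j+1}$. This out-fan has maximum length, and from now on $Y$ and $M$ refer to it.

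Choose $\gamma \in M(y_1) \setminus \{\varphi(e_2)\}$. It is spare, so there are arcs of color $\gamma$ from $u$ to each of $y_2, \ldots, y_p$. For any $i \ge 2$, replacing $e_i$ by the arc $uy_i$ of color $\gamma$ gives another out-fan with the same heads, in which $\varphi(e_i)$ is spare. Therefore, for every color $c \in M$, all arcs of color $c$ leaving $u$ end in $Y$. There are at most $p-1$ of them, because $c$ is missing at a vertex of $Y$. Since $c$ is saturated, it appears on an arc entering $u$. We conclude that $k \ge |M| \ge pg+1 > k$, a contradiction.

\medskip
(ii) Now every vertex has an unsaturated color. Let $w$ be a sink of $D$ with an entering arc $e = x_1w$. Choose a splitting in which $\varphi$ is proper and, for each in-neighbor $x$ of $w$, the unique arc $xw$ is at $x^*$, and every color unsaturated at $x$, other than the color of $xw$, is missing at $x^*$. Both ends of $e$ miss a color, so the maximum degree is at most $q$. Take a maximal fan $e = e_1, \ldots, e_s$ at $w^1$, with $e_i = x_i^* w^1$.

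Suppose that each $x_i^*$ misses a color. By Lemma \ref{fan}, these $s$ colors are distinct and all appear at $w^1$. Since the fan is maximal and $G$ is simple, they all appear on the $s-1$ edges $e_2, \ldots, e_s$, which is impossible.

So some $x_i^*$, with $i \ge 2$, misses no color. Then $c = \varphi(e_i)$ is the only color unsaturated at $x_i$, and it is missing at another copy $x'$ of $x_i$. Choose indices $1 = i_1 < \dots < i_h = i$ such that $\varphi(e_{i_{j+1}})$ is missing at $x_{i_j}^*$ for all $j<h$. Give each such $e_{i_j}$ the color $\varphi(e_{i_{j+1}})$, and uncolor $e_i$. The coloring is still proper, and now $c$ appears at $w^1$ and is missing at both $x_i^*$ and $x'$.

As $q \ge k$, some color $\alpha$ is missing at $w^1$. The maximal path from $w^1$ with colors $c$ and $\alpha$ contains at most one of $x_i^*$ and $x'$, since a vertex missing $c$ can only be its other end. Interchange the two colors on this path, attach $e_i$ to one of $x_i^*, x'$ that is not on the path, and give $e_i$ the color $c$. We have properly colored a splitting of $D$, a contradiction.
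\end{proof}

\section{Applications} \label{applications}

\subsection{On multigraphs}

Theorem \ref{main}, together with Theorem \ref{exact}(i) for $f=2$, improves the threshold $4k-2$ of \cite{Wd} as follows.

\begin{cor} \label{multi}
Let $G$ be a $k$-degenerate multigraph. Then $la(G) \le \lceil (\Delta+1)/2 \rceil$ if $\Delta \ge 3k-1$, or if $\Delta$ is even and $\Delta \ge \lfloor 5k/2 \rfloor - 1$. Moreover, $la(G) = \lceil \Delta/2 \rceil$ if $\Delta \ge 3k$.
\end{cor}

For the lower bound we attach pendant parallel edges to a small base graph, a device that Wdowinski \cite{Wd2} used to disprove a conjecture of Truszczy\'nski \cite{Tr}.

\begin{prop} \label{lower}
For all integers $k \ge 2$ and $2k \le \Delta \le 5k/2$, there is a $k$-degenerate multigraph $G$ with maximum degree $\Delta$ and
\begin{align*}
    la(G) \ge \frac{\Delta + \lfloor 5k/2 \rfloor}{4}.
\end{align*}
\end{prop}

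\begin{proof}
Take vertices $u,v,w$ with $\lceil k/2 \rceil$ edges $uw$, $\lfloor k/2 \rfloor$ edges $vw$, and $\Delta - k - \lceil k/2 \rceil \le k$ edges $uv$. Add vertices $u',v',w'$, and $k$ copies of each of the edges $uu', vv', ww'$. The order $u,v,w,u',v',w'$ shows that this multigraph is $k$-degenerate. It has maximum degree $\Delta$, and it has $\Delta + \lfloor 5k/2 \rfloor$ edges. In a linear forest, each of $u',v',w'$ has degree at most $1$. So the degree sum is at most $9$, and the forest has at most $4$ edges.
\end{proof}

If $\Delta \le \lfloor 5k/2 \rfloor - 5$, then this multigraph has $la(G) > \Delta/2 + 1 \ge \lceil (\Delta+1)/2 \rceil$. For $k \ge 12$, we may take $\Delta$ to be whichever of $\lfloor 5k/2 \rfloor - 5$ and $\lfloor 5k/2 \rfloor - 6$ is even. Then $\Delta/2 \ge \lfloor 5k/4 \rfloor - 3$, so $\lfloor 5k/4 \rfloor$ cannot be lowered by $3$ in Theorem \ref{main}.

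\subsection{On simple graphs}

For a simple graph and $f=2$, the two parts of Theorem \ref{exact} read
\begin{align*}
    la(G) \le \max\{\lceil \Delta/2 \rceil, k+1\} \qquad \text{and} \qquad la(G) \le \max\{\lceil (\Delta+1)/2 \rceil, k\}.
\end{align*}

\begin{cor} \label{simple}
Let $G$ be a $k$-degenerate simple graph. Then $G$ satisfies Conjecture \ref{LAC} if $\Delta \ge 2k-2$, and $la(G) = \lceil \Delta/2 \rceil$ if $\Delta \ge 2k-1$ and $\Delta \ne 2k$.
\end{cor}

Since Conjecture \ref{LAC} is known for $\Delta \le 6$, it follows that it holds for all $4$-degenerate graphs.

For a constant function $f = t$, Theorem \ref{exact}(i) gives the exact value $a_t(G) = \lceil \Delta/t \rceil$ for $k$-degenerate simple graphs with $\Delta > tk$. Also, Truszczy\'nski's bound $a_f(G) \le \max\{\Delta_f(G)+1, a(G)\}$, where $a(G)$ is the arboricity, is conjectured in \cite{Wd2} to hold for simple graphs. Theorem \ref{exact}(ii) confirms this whenever the degeneracy is at most $\Delta_f(G)+1$.

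\subsection{On the f-chromatic index} \label{on-f}

For $f : V(G) \rightarrow \mathbb{N} \setminus \{0\}$, the \textit{$f$-chromatic index} $\chi_f'(G)$ is the least number of colors in an edge-coloring in which each color appears at most $f(v)$ times at each vertex $v$. Nakano, Nishizeki, and Saito \cite{NaNiSa} conjectured the following bound, and an approximation of it was given in \cite{Wd}. Lemma \ref{splitting} reduces it to Theorem \ref{GS}. We record this as a by-product and make no claim of priority for it.

\begin{cor}
For every multigraph $G$ and function $f : V(G) \rightarrow \mathbb{N} \setminus \{0\}$,
\begin{align*}
    \chi_f'(G) \le \max \left\{ \Delta_f(G)+1,\ \max_{S \subseteq V(G),\, |S| \ge 2} \left\lceil \frac{e(S)}{\lfloor f(S)/2 \rfloor} \right\rceil \right\},
\end{align*}
where $f(S) = \sum_{v \in S} f(v)$.
\end{cor}

\begin{proof}
We may assume that $G$ has an edge, so the right-hand side $q$ is at least $2$. Give each vertex $v$ the weight $f(v)$, and join it to a new root by $qf(v) - d(v) \ge f(v)$ edges. This frame is feasible, since every odd set $S$ has $\partial(S) = qf(S) - 2e(S) \ge q$. Every node $x$ satisfies $\partial(x) = qb(x)$, and we will maintain this.

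Suppose that $b(x) \ge 2$. Lower $b(x)$ by $1$, create a node $x'$ of weight $1$, move one root edge from $x$ to $x'$, and add $q-1$ edges $x'x$. The frame remains feasible, because the cut of any set containing exactly one of $x,x'$ includes these $q-1$ edges and a root edge. With the new weight we have $\partial(x) = qb(x) + 2(q-1)$, so Lemma \ref{splitting} lets us split off all the added edges.

Repeat this until all weights are $1$. Apart from the root, we have then split each vertex $v$ of $G$ into $f(v)$ nodes. The coloring given by Observation \ref{colorable} is the required coloring of $G$.
\end{proof}

\section{Remaining cases} \label{remaining}

For multigraphs with $5k/2 \le \Delta < 3k$, Theorem \ref{main} determines $la(G)$ only to within $1$. In particular, we have not proved the bound of Conjecture \ref{LAC} for odd $\Delta$ with $5k/2 \le \Delta < 3k-1$. The extra color comes from the hypothesis $\Delta(H) \le q-1$ in Theorem \ref{GS}.

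For simple graphs, we have not decided whether $la(G) = k$ when $G$ is $k$-degenerate and $\Delta = 2k$. For $k = 2$ this is conjectured in \cite{BaBiFrPa}, and that case would imply the statement for every even $k$. To see this, orient $G$ acyclically with indegrees at most $k$, and split each vertex into two copies of degree at most $k$, one of which receives all entering arcs. By Petersen's $2$-factor theorem, the resulting graph decomposes into $k/2$ subgraphs of maximum degree at most $2$. These correspond to $2$-degenerate subgraphs of $G$ of maximum degree at most $4$. Any proof for $\Delta = 2k$ must use simplicity, since by Proposition \ref{lower} the statement fails for multigraphs for every $k \ge 2$.

\end{document}
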